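\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheoremstyle{theoremstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{theoremstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\HQ}{\mathsf{H}\mathbf{Q}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
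\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{{\bf Existence and uniqueness of the $E_{\infty}$ structure on motivic $K$-theory by localization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Naumann, Spitzweck and {\O}stv{\ae}r that the multiplication on algebraic $K$-theory $\KGL$ has a unique $E_\infty$ refinement.
Given two refinements, we localize their smash product and recognize the result as a localization of a free $E_\infty$ algebra.
The augmentation of the free algebra then provides an equivalence between them.
No obstruction theory, $\Gamma$-homology or cotangent complex is used.
\end{abstract}

\section{Introduction}

Over a base scheme $S$, homotopy algebraic $K$-theory is represented by the motivic spectrum $\KGL$.
The tensor product of vector bundles makes it a commutative monoid in the motivic stable homotopy category $\SH(S)$.
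For a good theory of modules and algebras one needs an $E_\infty$ structure.
Is there one which induces the given multiplication?
Can there be more than one?
\vspace{0.1in}

For complex $K$-theory $\KU$, uniqueness is due to Baker and Richter \cite{BR}.
They computed the $\Gamma$-cohomology of $\KU_0\KU$ and applied Robinson's obstruction theory \cite{Robinson}.
Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO} settled the motivic case.
Their proof carries Robinson's theory over to motivic spectra, determines the $\Gamma$-homology complex of $\KU_0\KU$ by means of cotangent complexes and a spectral sequence, and passes to $\KGL$ by base change.
\vspace{0.1in}

Our approach is to write down the comparison map.
If $\sA$ and $\sB$ are two $E_\infty$ refinements of $\KGL$, it is the composite
\begin{equation}\label{composite}
\sA\longrightarrow \sB\wedge\sA\longrightarrow(\sB\wedge\sA)[U^{-1}]
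\stackrel{\simeq}{\longleftarrow}
(\sB\wedge\sP)[V^{-1}]\longrightarrow\sB .
\end{equation}
Here $\sP$ is the free $E_\infty$ ring on the rational sphere.
The sets $U$ and $V$ consist of the elements of augmentation $1$ in $\KU_0\KU$ and in $\Z+t\Q[t]$, respectively.
The equivalence comes from the elementary fact that these two rings have the same localization.
In this way we obtain the uniqueness part of the main result of \cite{NSO}, which reads as follows.

\begin{theorem}\label{main}
Let $S$ be a separated Noetherian scheme of finite Krull dimension.
The multiplication of $\KGL$ in $\SH(S)$ can be refined to an $E_\infty$ structure, and this structure is unique up to homotopy.
That is, the space of refinements is nonempty and connected.
\end{theorem}

Existence was first obtained by inverting the Bott element on $\bP^\infty$, see \cite{GS}, \cite{RSO}, \cite{SO}.
We include a short version of that argument in which the Bott element is inverted on the $K$-theory space, much as in \cite{Hoyois}, so that the motivic Snaith theorem is not needed.
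No originality is claimed for this part.

What is new here is the proof of uniqueness.
It takes as input the classical description of $\KU_0\KU$ \cite{AC}, \cite{AHS} and the formula for $\KGL_{**}\KGL$ in \cite{Landweber}.
Both are statements about homotopy categories, and both are also inputs to \cite{NSO}.
From the theory of $E_\infty$ rings it uses only coproducts, free algebras and inversion of elements.
The argument was suggested by the observation, central to \cite{BR} and \cite{NSO}, that $\KU_0\KU$ is ind-\'etale modulo each prime and rationally smooth of dimension one.
It is related in spirit to Ramzi's uniqueness theorem for separable algebras \cite{Ramzi}, whose multiplication map is itself a localization.
The unique delooping result \cite[Proposition 3.2]{Hoyois} answers a different question, since it starts from a given $E_\infty$ structure on the $K$-theory presheaf.
\vspace{0.1in}

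Section \ref{sec:criterion} constructs (\ref{composite}) and thereby proves a general uniqueness criterion, Theorem \ref{criterion}.
Section \ref{sec:KGL} checks its hypotheses for $\KGL$ and proves existence.
The further results of \cite{NSO}, on connective covers, the Adams summand and the $K$-theory presheaf, are not treated here.

\section{A motivic uniqueness criterion}\label{sec:criterion}

Fix $S$ as in Theorem \ref{main}.
Then $\SH(S)$ is the homotopy category of a compactly generated, presentably symmetric monoidal stable $\infty$-category with unit $\unit$ \cite{Robalo}.
We write $[X,Y]$ for morphisms in $\SH(S)$ and put $\pi_0Y=[\unit,Y]$.
An $E_\infty$ ring is a commutative algebra in this $\infty$-category, and a $\sB$-algebra is an $E_\infty$ ring under $\sB$.
The coproduct of $E_\infty$ rings is their smash product, and the free $E_\infty$ ring on $Y$ is $\Sym(Y)=\bigvee_{n\ge0}(Y^{\wedge n})_{h\Sigma_n}$ \cite[\S3.1.3, \S3.2.4]{HA}.

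An $E_\infty$ structure on a motivic spectrum $\EE$ is an $E_\infty$ ring together with an identification of its underlying spectrum with $\EE$.
The space of these structures is the space of maps from an $E_\infty$ operad to the endomorphism operad of $\EE$, cf.~\cite{Haugseng}, which is the space considered in \cite{NSO}.
Two structures $\sA$ and $\sB$ lie in the same path component if and only if there is an $E_\infty$ map $\sA\to\sB$ whose underlying map is homotopic to $\id_\EE$.

Consider the ring of rational functions
\[
\caO=\{f\in\Q(t)\mid f\text{ has no pole at }0\text{ and }f(0)\in\Z\}
\]
with augmentation $\eps\colon\caO\to\Z$, $\eps(f)=f(0)$.
It contains the polynomials
\[
u_n=\prod_{i=1}^n\Bigl(1-\frac{t}{i}\Bigr)=(-1)^n\binom{t-1}{n},\qquad n\ge0 .
\]

\begin{theorem}\label{criterion}
Let $\EE$ be a commutative monoid in $\SH(S)$ with multiplication $\mu$.
Suppose given a subring $\Lambda\subseteq\caO$ containing all the $u_n$, and a ring homomorphism $\rho\colon\Lambda\to\pi_0(\EE\wedge\EE)$, such that the following hold.
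\begin{enumerate}
\item[i)] The abelian group $\Lambda$ has a basis $(f_i)$ for which the left $\EE$-linear map $\bigvee_i\EE\to\EE\wedge\EE$ defined by the classes $\rho(f_i)$ is an isomorphism in $\SH(S)$.
\item[ii)] For all $f\in\Lambda$ we have $\mu_*\rho(f)=\eps(f)\cdot1$ in $\pi_0\EE$.
\end{enumerate}
Then for any two $E_\infty$ structures $\sA$ and $\sB$ on $\EE$ refining $\mu$, the identity of $\EE$ lifts to an $E_\infty$ map $\sA\to\sB$.
\end{theorem}

\subsection{Localization}

Put $\Pi=\Z+t\Q[t]\subseteq\caO$.
This is the symmetric algebra over $\Z$ on the abelian group $\Q t$; in particular it is generated as a ring by the elements $t/n$ for $n\geq 1$.
With $\Lambda$ as in Theorem \ref{criterion}, set
\[
U=\{f\in\Lambda\mid\eps(f)=1\},\qquad V=\{f\in\Pi\mid\eps(f)=1\}.
\]
Both are countable multiplicative sets of units of $\caO$.

\begin{lemma}\label{algebra}
We have $\Lambda[U^{-1}]=\caO=\Pi[V^{-1}]$.
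\end{lemma}
\begin{proof}
Any $f\in\caO$ can be written as $g/h$ with $g,h\in\Q[t]$ and $h(0)=1$.
Then $g(0)=f(0)\in\Z$, so $g\in\Pi$ and $h\in V$.
This proves $\caO=\Pi[V^{-1}]$.
The identity
\[
\frac{t}{n}=1-\frac{u_n}{u_{n-1}}
\]
shows that $\Pi\subseteq\Lambda[U^{-1}]$.
If $h\in V$, write $h=a/b$ with $a\in\Lambda$ and $b\in U$.
Then $\eps(a)=1$, so $h$ is a unit of $\Lambda[U^{-1}]$.
Hence $\caO=\Pi[V^{-1}]\subseteq\Lambda[U^{-1}]\subseteq\caO$.
\end{proof}

Next we recall how to invert elements in an $E_\infty$ ring $\sR$.
Let $W$ be a countable multiplicative subset of $\pi_0\sR$, or a single element of $\pi_{2,1}\sR$.
There is an initial $\sR$-algebra $\sR[W^{-1}]$ in which $W$ becomes invertible, and its underlying $\sR$-module is the usual mapping telescope.
This is standard.
It follows from \cite[\S3, Lemma 3.3]{Hoyois} applied to $\sR$-modules, because mapping compact objects into the telescope shows that $W$ acts invertibly on it.
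For $W\subseteq\pi_0\sR$ and compact $X$ we thus have
\begin{equation}\label{localization}
[X,\sR[W^{-1}]]=[X,\sR][W^{-1}].
\end{equation}

\subsection{Proof of Theorem \ref{criterion}}

Throughout, $X$ denotes an arbitrary compact object of $\SH(S)$, and tensor products are over $\Z$.

\medskip\noindent
{\bf Step 1: Localizing the smash product.}
The $\sB$-algebra $\sB\wedge\sA$ has underlying monoid $\EE\wedge\EE$ in $\SH(S)$.
By i), the map $x\otimes f\mapsto x\cdot\rho(f)$ is an isomorphism $[X,\sB]\otimes\Lambda\cong[X,\sB\wedge\sA]$.
Put
\[
\sC=(\sB\wedge\sA)[\rho(U)^{-1}].
\]
By Lemma \ref{algebra}, $\rho$ extends to a ring homomorphism $\rho\colon\caO\to\pi_0\sC$.
By (\ref{localization}), it induces an isomorphism
\begin{equation}\label{eq:C}
[X,\sB]\otimes\caO\stackrel{\cong}{\longrightarrow}[X,\sC],\qquad x\otimes f\longmapsto x\cdot\rho(f).
\end{equation}

\medskip\noindent
{\bf Step 2: Localizing the free algebra.}
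In ordinary spectra the rational sphere is $\HQ$.
For $n\ge1$ we have $\HQ^{\wedge n}\simeq\HQ$, and $\Sigma_n$ acts trivially on its only homotopy group $\Q^{\otimes n}=\Q$.
Finite groups have no rational homology in positive degrees, so $(\HQ^{\wedge n})_{h\Sigma_n}\simeq\HQ$.
Therefore $\Sym(\HQ)$ is the wedge of the sphere spectrum and one copy of $\HQ$ for each $n\geq1$.
Its ring $\pi_0$ is $\Pi$, with the $n$th copy of $\HQ$ contributing $\Q t^n$.

Apply the colimit preserving symmetric monoidal functor from spectra to motivic spectra.
It sends $\HQ$ to the telescope
\[
\unit_\Q=\mathrm{colim}\,(\unit\stackrel{2}{\longrightarrow}\unit\stackrel{3}{\longrightarrow}\unit\stackrel{4}{\longrightarrow}\cdots)
\]
and $\Sym(\HQ)$ to $\sP=\Sym(\unit_\Q)\simeq\unit\vee\bigvee_{n\ge1}\unit_\Q$.
We obtain a ring homomorphism $\sigma\colon\Pi\to\pi_0(\sB\wedge\sP)$.
As $X$ is compact, $[X,-]$ preserves wedges and $[X,\sB\wedge\unit_\Q]=[X,\sB]\otimes\Q$.
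Hence $\sigma$ induces an isomorphism $[X,\sB]\otimes\Pi\cong[X,\sB\wedge\sP]$.
Put
\[
\sD=(\sB\wedge\sP)[\sigma(V)^{-1}].
\]
As in Step 1, $\sigma$ extends to $\sigma\colon\caO\to\pi_0\sD$ and induces an isomorphism
\begin{equation}\label{eq:D}
[X,\sB]\otimes\caO\stackrel{\cong}{\longrightarrow}[X,\sD],\qquad x\otimes f\longmapsto x\cdot\sigma(f).
\end{equation}

\medskip\noindent
{\bf Step 3: The two localizations agree.}
The classes $\rho(t/n!)\in\pi_0\sC$, $n\geq1$, are compatible with the maps in the telescope defining $\unit_\Q$.
So they extend to a map of motivic spectra $\unit_\Q\to\sC$.
Since $\sB\wedge\sP$ is the free $\sB$-algebra on $\unit_\Q$, we get a $\sB$-algebra map $\sB\wedge\sP\to\sC$.
It sends $\sigma(f)$ to $\rho(f)$ for $f=t/n!$, and hence for all $f\in\Pi$.
The elements of $\rho(V)$ are units, so this map extends to a $\sB$-algebra map
\[
\theta\colon\sD\longrightarrow\sC
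\]
with $\theta_*\sigma=\rho$ on $\caO=\Pi[V^{-1}]$.
Under (\ref{eq:C}) and (\ref{eq:D}), the map $[X,\theta]$ is the identity of $[X,\sB]\otimes\caO$.
By compact generation, $\theta$ is an equivalence.

\medskip\noindent
{\bf Step 4: The comparison map.}
The zero map $\unit_\Q\to\sB$ defines a $\sB$-algebra map $\sB\wedge\sP\to\sB$.
It kills $\sigma(\Q t)$, and so sends $\sigma(f)$ to $\eps(f)\cdot 1$ for all $f\in\Pi$.
In particular it sends $\sigma(V)$ to $1$.
Thus it extends to a $\sB$-algebra map $\sD\to\sB$, for which the same formula holds on all of $\caO$.
The composite
\[
\psi\colon\sB\wedge\sA\longrightarrow\sC\stackrel{\theta^{-1}}{\longrightarrow}\sD\longrightarrow\sB
\]
is a $\sB$-algebra map with $\psi_*\rho(f)=\eps(f)\cdot1$ for $f\in\Lambda$.

In $\SH(S)$, both $\psi$ and $\mu$ are left $\EE$-linear maps $\EE\wedge\EE\to\EE$.
By ii), both restrict to $\eps(f_i)\cdot\id_\EE$ on the $i$th wedge summand in i).
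Hence $\psi=\mu$ in $\SH(S)$.
The $E_\infty$ map
\[
\sA\longrightarrow\sB\wedge\sA\stackrel{\psi}{\longrightarrow}\sB
\]
therefore has underlying map $\mu\circ(\eta\wedge\id_\EE)=\id_\EE$, where $\eta$ is the unit of $\EE$.
\qed

\section{Algebraic $K$-theory $\KGL$}\label{sec:KGL}

We first recall the definition of $\KGL$ and its multiplication from \cite{PPR}.
Over $\Spec(\Z)$, let $K$ be the pointed motivic space given by algebraic $K$-theory, and let $b\colon\bP^1\to K$ be the Bott class $[\mathcal{O}_{\bP^1}(-1)]-[\mathcal{O}_{\bP^1}]$.
Then $\KGL$ is the $\bP^1$-spectrum $(K,K,\dots)$ whose structure maps $K\wedge\bP^1\to K$ are multiplication by $b$.
For a smooth scheme $Y$ and $i\geq0$, its $i$th term gives an identification $K_0(Y)\cong\KGL^{2i,i}(Y)$.
Panin, Pimenov and R\"ondigs show that there is exactly one map $\mu\colon\KGL\wedge\KGL\to\KGL$ in $\SH(\Z)$ for which all the pairings
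\begin{equation}\label{pairing}
\KGL^{2i,i}(Y)\times\KGL^{2j,j}(Y)\longrightarrow\KGL^{2(i+j),i+j}(Y)
\end{equation}
are the tensor product on $K_0(Y)$.
It makes $\KGL$ a commutative monoid.
Over a general base $S$, the monoid $\KGL$ is obtained by pullback along $S\to\Spec(\Z)$.

Pullback is a symmetric monoidal functor of $\infty$-categories and preserves colimits.
It therefore preserves $E_\infty$ refinements, as well as the hypotheses of Theorem \ref{criterion}.
For this reason the proofs of Lemmas \ref{coops} and \ref{existence} may be carried out over $\Spec(\Z)$.

\subsection{The cooperations of $\KU$ and $\KGL$}

Adams, Harris and Switzer \cite{AHS} identified $\KU_0\KU$ with the ring
\[
\Lambda=\{f\in\Q[w^{\pm1}]\mid f(k)\in\Z[1/k]\text{ for all integers }k\ne0\},
\]
and $\KU_*\KU$ with $\KU_*\otimes\Lambda$.
Adams and Clarke \cite{AC} showed that $\Lambda$ is a free abelian group.
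See also \cite[\S3]{BR} for these facts.

Put $t=w-1$.
The elements of $\Lambda$ take integer values at $w=1$, so $\Lambda\subseteq\caO$, and $\eps$ is evaluation at $w=1$.
The polynomials $u_n=(-1)^n\binom{w-2}{n}$ take integer values on the integers, so they belong to $\Lambda$.

\begin{lemma}\label{coops}
There is a ring homomorphism $\rho\colon\Lambda\to\pi_0(\KGL\wedge\KGL)$ satisfying conditions i) and ii) of Theorem \ref{criterion}.
\end{lemma}
\begin{proof}
Let $S=\Spec(\Z)$.
By \cite[Proposition 9.1]{Landweber} there is an isomorphism of left $\KGL_{**}$-algebras
\[
\KGL_{**}\KGL\cong\KGL_{**}\otimes_{\KU_*}\KU_*\KU=\KGL_{**}\otimes\Lambda ,
\]
with $\Lambda$ in bidegree $(0,0)$.
This defines $\rho$.
For any basis of $\Lambda$, the resulting map $\bigvee_i\KGL\to\KGL\wedge\KGL$ is an isomorphism on bigraded homotopy groups.
The spectrum $\KGL$ is cellular, that is, it lies in the localizing subcategory generated by the spheres $S^{p,q}$ \cite{DI}, \cite[\S4]{Landweber}.
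So the source and target of this map are cellular, and i) follows.

The ring homomorphism $\mu_*\rho\colon\Lambda\to\pi_0\KGL=K_0(\Z)=\Z$ sends the unit $w$ to $\pm1$.
Since $\Lambda\otimes\Q=\Q[w^{\pm1}]$, it is evaluation at $w=1$ or at $w=-1$.
Composing $\rho$ with the automorphism $w\mapsto-w$ of $\Lambda$ if necessary, we obtain ii).
\end{proof}

\subsection{Inverting the Bott element}

\begin{lemma}\label{existence}
There is an $E_\infty$ structure on $\KGL$ refining $\mu$.
\end{lemma}
\begin{proof}
Let $S=\Spec(\Z)$.
The tensor product makes the ordinary $K$-theory spectrum of a scheme an $E_\infty$ ring spectrum, naturally in the scheme, see e.g.~\cite{BGT}.
The functor $\Omega^\infty$ from spectra to pointed spaces is lax symmetric monoidal for the smash products, so $K$ is a commutative algebra in pointed motivic spaces.
Hence $\sR=\Sigma^\infty_{\bP^1}K$ is an $E_\infty$ ring, and $b$ defines an element $\beta\in\pi_{2,1}\sR$.

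Every $\bP^1$-spectrum is the colimit of the shifted suspension spectra of its terms.
For $\KGL$ this reads
\[
\KGL\simeq\mathrm{colim}\,\bigl(\sR\stackrel{\beta}{\longrightarrow}\Sigma^{-2,-1}\sR\stackrel{\beta}{\longrightarrow}\Sigma^{-4,-2}\sR\longrightarrow\cdots\bigr)=\sR[\beta^{-1}],
\]
and the right hand side is an $E_\infty$ ring.

It remains to identify its multiplication.
Let $\iota\colon\sR\to\sR[\beta^{-1}]$ be the canonical ring map.
A class $x\in K_0(Y)$ is a map $Y_+\to K$, and so gives an element of $\sR^{0,0}(Y)$, compatibly with products.
The class in $\KGL^{2i,i}(Y)$ corresponding to $x$ comes from the $i$th term of the telescope, so it equals $\iota(x)\beta^{-i}$.
Since
\[
\iota(x)\beta^{-i}\cdot\iota(y)\beta^{-j}=\iota(x\otimes y)\beta^{-i-j},
\]
the pairings (\ref{pairing}) defined by $\sR[\beta^{-1}]$ are the tensor product.
Its multiplication is therefore $\mu$.
\end{proof}

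\begin{proof}[Proof of Theorem \ref{main}]
The space of $E_\infty$ structures on $\KGL$ refining $\mu$ is nonempty by Lemma \ref{existence}.
It is connected by Lemma \ref{coops} and Theorem \ref{criterion}, applied over $S$.
\end{proof}

\begin{remark}
Section \ref{sec:criterion} uses only that the ambient stable $\infty$-category is compactly generated and presentably symmetric monoidal.
Applied to ordinary spectra, it reproves the uniqueness theorem of Baker and Richter for $\KU$.
\end{remark}

\end{document}
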